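\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\cross}{cr}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{1-Planarity and Odd Crossings:\\ Same Density, More Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is 1-odd-planar if it has a drawing in which every edge crosses at most one other edge an odd number of times. Karl and T\'oth~\cite{kt} proved that such graphs have at most $5n-9$ edges, which leaves a gap to the $4n-8$ edges of optimal 1-planar graphs. We close this gap: every 1-odd-planar graph has at most $4n-8$ edges, and the graphs attaining this bound are 1-planar. We also construct a 1-odd-planar graph that is not 1-planar, so the bound cannot be obtained by removing the even crossings.
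\end{abstract}

\section{Introduction}

Many statements about crossings remain true if only their parity is known. The basic example is the Hanani-Tutte theorem~\cite{hanani,tutte}: a drawing in which independent edges cross evenly certifies planarity. Its weak version~\cite{cn,pss07} assumes that all pairs of edges cross evenly, and yields an embedding with the same rotation system. Once some pairs may cross oddly, parities carry less information. In particular, the odd crossing number of Pach and T\'oth~\cite{pt00} can be smaller than the crossing number~\cite{pss08}.

Karl and T\'oth~\cite{kt} studied the local version of this phenomenon. A graph is \emph{$k$-planar} if it has a drawing with at most $k$ crossings per edge. It is \emph{$k$-odd-planar} if it has a drawing in which every edge crosses at most $k$ other edges an odd number of times. Let $m_k(n)$ and $m_k^{\mathrm{odd}}(n)$ be the maximum numbers of edges of such graphs on $n$ vertices.

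It is classical that $m_1(n)=4n-8$ for $n=8$ and $n\ge10$, that $m_1(n)=4n-9$ for $n=7,9$, and that $K_6$ is 1-planar~\cite{bsw,pt97}. Karl and T\'oth proved $m_k^{\mathrm{odd}}(n)\le m_k(n)+k(n-1)$ and used this to improve the crossing lemma for drawings whose adjacent edges cross evenly. For $k=1$ their bound is $5n-9$, and to our knowledge it has not been improved. They left open whether $m_k^{\mathrm{odd}}(n)$ and $m_k(n)$ ever differ.

\subsubsection*{Contribution.}
We settle the case $k=1$ by showing that $m_1^{\mathrm{odd}}(n)=m_1(n)$ for all~$n$. More precisely, a 1-odd-planar graph has at most $4n-8$ edges, and in the case of equality it is 1-planar (Theorem~\ref{thm:density}). This also raises the constant in the crossing lemma of Karl and T\'oth from $1/54$ to $32/1323>1/41.4$.

We count half-edges in the faces of a plane subgraph, following Pach and T\'oth~\cite{pt97}. Parities alone do not say in which face an edge ends, but they do so when the plane subgraph is connected and spanning. We obtain such a subgraph from a rainbow spanning tree. Even crossings can still overload its triangular faces, and we show that a neighboring long face always pays for this.

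It is natural to ask whether Theorem~\ref{thm:density} is just a consequence of a Hanani-Tutte theorem for 1-planarity. We show that no such theorem exists: there is a 1-odd-planar graph that is not 1-planar (Theorem~\ref{thm:separation}).

\section{Preliminaries}

All graphs are simple. In a drawing, edges are simple arcs that pass through no vertex and meet in finitely many proper crossings, apart from common endpoints. Self-crossings created by a redrawing can be smoothed away without affecting other crossings or rotations, and we do so tacitly. The \emph{rotation system} of a drawing $\Gamma$ records the clockwise order of the edges at each vertex.

Let $\cross_\Gamma(e,f)$ be the number of crossings of two distinct edges $e,f$. If it is odd, then $\{e,f\}$ is an \emph{odd pair}; this applies to adjacent edges as well. A drawing is \emph{1-odd-planar} if its odd pairs are disjoint, and then the two edges of an odd pair are \emph{partners}.

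For cycles $C,D$ define
\[
I_\Gamma(C,D)=\sum_{e\in C}\ \sum_{f\in D,\,f\ne e}\cross_\Gamma(e,f)\bmod 2 .
\]
We call a drawing on an oriented surface \emph{neutral} if any two cycles, viewed as closed curves, have even intersection number. Every drawing in the plane is neutral. The following observation is standard; compare~\cite{cn,tutte}.

\begin{lemma}\label{lem:invariant}
If $\Gamma$ and $\Gamma'$ are neutral drawings of a graph with the same rotation system, then $I_\Gamma(C,D)=I_{\Gamma'}(C,D)$ for all cycles $C,D$.
\end{lemma}
\begin{proof}
Orient $D$ and push it slightly to its left. The resulting curve crosses $C$ an even number of times. Each crossing counted in the double sum gives one of these crossings. The others lie near the vertices of $D$, one for each end of an edge of $C$ that is locally to the left of $D$. Their number depends only on the rotation system.
\end{proof}

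We also use the following consequence of matroid intersection; see~\cite[Sect.~41.1a]{schrijver} or~\cite{suzuki}. An edge-colored graph has a spanning tree whose edges have distinct colors if and only if, for every partition of its vertices into $q$ parts, the edges between different parts have at least $q-1$ colors.

\section{Density}\label{sec:density}

We prove by induction on $n\ge3$ that a 1-odd-planar graph has at most $4n-8$ edges, and that it is 1-planar in the case of equality. For $3\le n\le6$ we have $\binom n2<4n-8$. Throughout this section, let therefore $G$ be a 1-odd-planar graph with $n\ge7$ vertices and $m\ge4n-8$ edges, and assume the bound for smaller graphs.

Fix a 1-odd-planar drawing $\Gamma$ of $G$ with as few odd pairs as possible. Then
\begin{equation}\label{eq:minimal}
\text{no two partners are consecutive in the rotation at a vertex.}
\end{equation}
Indeed, exchanging their ends would add one crossing between them and change nothing else.

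\myparagraph{A Connected Plane Subgraph}
We first choose one edge from each odd pair.

\begin{lemma}\label{lem:tree}
There is a connected spanning subgraph $P$ of $G$ that contains exactly one edge of each odd pair and all edges without a partner.
\end{lemma}
\begin{proof}
Give partners the same color and all other edges colors of their own. Consider a partition of the vertices into $q\ge2$ parts. By induction, a part with $r$ vertices spans at most $4r-4$ edges, and at most $4r-7$ edges if $r\ge2$. Hence at least $4q-8$ edges join different parts, and at least three do so if $q=2$. In either case there are at least $2q-2$ such edges, and they have at least $q-1$ colors. Thus some spanning tree contains no odd pair. Extend it to $P$.
\end{proof}

Any two edges of $P$ cross evenly. By the weak Hanani-Tutte theorem, $P$ has a plane embedding with the rotation system given by $\Gamma$, and we fix it. Its faces are discs, viewed on the sphere. The edges of $G$ outside $P$ are the \emph{extra edges}, and their partners are the \emph{marked} edges of $P$. The rotation system of $\Gamma$ places each end of an extra edge in a corner of $P$, and hence in a face.

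\begin{lemma}\label{lem:faces}
Let $g$ be an extra edge with partner $t$. If $t$ is a bridge of $P$, then both ends of $g$ lie in the same face. Otherwise, one end of $g$ lies in each of the two faces incident with $t$.
\end{lemma}
\begin{proof}
Add $g$ to the embedding of $P$ as an arbitrary arc between its two corners. Let $C$ consist of $g$ and a path in $P$, and let $D$ be a cycle of $P$. We have $I_\Gamma(C,D)=1$ if and only if $t\in D$. By Lemma~\ref{lem:invariant}, the new arc crosses $D$ oddly if and only if $t\in D$.

By linearity, this extends to every $D$ in the cycle space of $P$. Take for $D$ the set of edges that have a given face $F$ on exactly one side. The arc crosses $D$ oddly if and only if exactly one of its ends lies in $F$. The claim follows.
\end{proof}

\myparagraph{Half-Edges}
Call an extra edge \emph{regular} if its partner is not a bridge of $P$. By Lemma~\ref{lem:faces}, we can draw a regular edge as two \emph{half-edges}, each running inside one face from a corner to the midpoint of the partner.

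We do this for all regular edges at once. View each face as a disc, and each of its corners as a short boundary interval that contains the edge ends in the order prescribed by $\Gamma$. Draw the half-edges as straight chords of these discs. This gives a drawing $\Gamma'$ of $P$ and the regular edges, with the rotation system inherited from $\Gamma$. Each side of a face receives at most one half-edge, and two half-edges cross at most once.

\begin{lemma}\label{lem:twice}
If half-edges of $g$ and $h$ cross in a face $F$, then their other half-edges lie in a common face $F'\ne F$ and cross there. In particular, the partners of $g$ and $h$ are both incident with $F$ and $F'$.
\end{lemma}
\begin{proof}
Complete $g$ and $h$ to cycles $C$ and $D$ by paths in $P$. Every term of $I(C,D)$ other than $\cross(g,h)$ has the same parity in $\Gamma$ and $\Gamma'$. By Lemma~\ref{lem:invariant}, so does $\cross(g,h)$. Since the partners of $g$ and $h$ lie in $P$, this number is even. Hence there is a second crossing, and it must involve the other two half-edges.
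\end{proof}

For a face $F$, let $\ell(F)$ be the length of its boundary walk and let $s(F)$ be the number of its marked sides, where bridges count twice. Since $P$ is connected and $n\ge7$, every face has length at least three, and faces of length three or four are bounded by cycles. We call them \emph{triangles} and \emph{quadrilaterals}. A triangle is \emph{heavy} if $s(F)\ge2$.

Every extra edge with an end in a triangle is regular. Otherwise both its ends would lie there, and it would be parallel to a side.

Let $F$ be a triangle or quadrilateral in which only regular edges have ends. A half-edge in $F$ is a \emph{hook} if it starts at an endpoint of the side $t$ on which it ends. By~\eqref{eq:minimal}, another half-edge starts in the same corner, between the hook and $t$. It ends on a side other than $t$. Therefore,
\begin{equation}\label{eq:hook}
\text{every hook is crossed by a half-edge starting in the same corner.}
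\end{equation}

\begin{lemma}\label{lem:crossed}
Let $F$ be a heavy triangle, or a quadrilateral with four marked sides in which only regular edges have ends. Then every half-edge in $F$ is crossed by another one.
\end{lemma}
\begin{proof}
Suppose that a half-edge $x$ is not crossed. By~\eqref{eq:hook}, it is not a hook. It therefore cuts off a part of $F$ that contains exactly one full side $t$. In a triangle both parts have this property, so in either case we can choose $t$ to be marked.

The half-edge $y$ that ends on $t$ stays in this part. It thus starts at an endpoint of $t$ and is a hook. By~\eqref{eq:hook}, it is crossed by a half-edge $z\ne x$. But $z$ ends on a side in the other part of $F$, so it crosses $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:host}
All marked sides of a heavy triangle $\Delta$ are incident with a common face $F\ne\Delta$, called the \emph{host} of $\Delta$. The partners of these sides join vertices of $F$, and $\ell(F)\ge5$.
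\end{lemma}
\begin{proof}
There are two or three half-edges in $\Delta$. By Lemma~\ref{lem:crossed}, their union is connected, so Lemma~\ref{lem:twice} yields $F$. Since $F$ is incident with two sides of $\Delta$, it contains all three vertices of $\Delta$. By Lemma~\ref{lem:faces}, the partners of the marked sides join vertices of $F$.

Thus $F$ has at least two pairs of vertices that are nonadjacent in $P$. A triangle has no such pair. If $F$ were a quadrilateral, then the third side of $\Delta$ would be one of its diagonals, leaving only one such pair.
\end{proof}

\myparagraph{Discharging}
Give each face the charge $c(F)=3\ell(F)-8-s(F)$. The lengths sum to $2|E(P)|$ and the numbers $s(F)$ sum to $2(m-|E(P)|)$. Euler's formula gives
\begin{equation}\label{eq:charge}
\sum_F c(F)=2(4n-8-m).
\end{equation}
Now let every heavy triangle $\Delta$ take $s(\Delta)-1$ units from its host.

\begin{lemma}\label{lem:tight}
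We have $m=4n-8$. Every face of $P$ is a triangle with one marked side or a quadrilateral with four marked sides.
\end{lemma}
\begin{proof}
A heavy triangle ends with charge $0$. Any other triangle has charge $1-s\ge0$, and a quadrilateral has charge $4-s\ge0$.

We show that a face $F$ of length $\ell\ge5$ ends with positive charge. It starts with at least $2\ell-8$. Each triangle hosted by $F$ occupies two of its sides and takes one unit, or occupies three and takes two units.

\emph{Case $\ell\ge7$.} The face loses at most $2\ell/3<2\ell-8$.

\emph{Case $\ell=6$.} The face loses at most $3$, unless it hosts two triangles that occupy three sides each. In that case these three faces are adjacent to no other face. Then $P$ has three faces and six edges, so $n=5$, which is excluded.

\emph{Case $\ell=5$.} If the boundary of $F$ is not a cycle, it consists of a 3-cycle and a bridge. A hosted triangle would be bounded by that 3-cycle, so $P$ would have two faces and four edges, and $n=4$. If the boundary is a 5-cycle, then a hosted triangle occupies two consecutive sides. It uses three diagonals of the pentagon, namely its third side and two extra edges. Two hosted triangles would use six distinct diagonals, but there are only five. Hence $F$ loses at most one of its at least two units.

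All final charges are nonnegative, while their sum~\eqref{eq:charge} is at most $0$. So $m=4n-8$ and all final charges vanish. In particular, there is no face of length at least five, and hence no heavy triangle.
\end{proof}

This proves the bound. It remains to understand the case of equality.

\begin{lemma}\label{lem:noquad}
Every face of $P$ is a triangle.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tight}, all faces are bounded by cycles. So $P$ has no bridge and all extra edges are regular.

Two quadrilaterals cannot have the same vertex set. If they had the same boundary, then $P$ would be a 4-cycle. Otherwise their boundaries would form a $K_4$, and a new vertex inside one of them would give a plane $K_5$. Consequently, two quadrilaterals share at most two edges, and two shared edges are consecutive.

Suppose that $Q$ is a quadrilateral. By Lemma~\ref{lem:twice}, the sides on which crossing half-edges of $Q$ end are incident with a common second face. That face has two marked sides, so it is a quadrilateral. Together with Lemma~\ref{lem:crossed}, this shows that the four half-edges of $Q$ form two crossing pairs with no further crossings, and that each pair ends on consecutive sides.

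Write $Q=acbd$, where the edges $g,h$ of one pair have the partners $ac,cb$, and the edges $x,y$ of the other pair have the partners $bd,da$. Let $Q'=acbd'$ be the second face in which $g$ and $h$ cross.

Neither $x$ nor $y$ starts at $c$ in $Q$, since such a half-edge would separate the midpoints of $ac$ and $cb$ and thus cross $g$ or $h$. If one of $g,h$ starts at $c$ in $Q$, then it is a hook, and by~\eqref{eq:hook} both do. Their other ends lie in $Q'$, so both would equal $cd'$, which is impossible. The same argument applies in $Q'$.

Hence neither $g$ nor $h$ is incident with $c$. As they are not edges of $P$, we get $\{g,h\}=\{ab,dd'\}$. By symmetry, $ab$ is also one of $x,y$, a contradiction.
\end{proof}

By Lemmas~\ref{lem:tight} and~\ref{lem:noquad}, all extra edges are regular and every face contains exactly one half-edge. So $\Gamma'$ is a 1-planar drawing of $G$. This completes the induction. Combined with the known values of $m_1(n)$, it gives our first result.

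\begin{theorem}\label{thm:density}
A 1-odd-planar graph with $n\ge3$ vertices has at most $4n-8$ edges. If it has exactly $4n-8$ edges, then it is 1-planar. In particular, $m_1^{\mathrm{odd}}(n)=m_1(n)$ for every $n$.
\end{theorem}

\begin{corollary}
Every plane drawing of a graph with $n\ge3$ vertices and $m$ edges has at least $2m-7n+14$ odd pairs. If adjacent edges cross evenly and $m\ge21n/4$, then it has at least $\frac{32}{1323}\,m^3/n^2$ odd pairs.
\end{corollary}
\begin{proof}
Let $X$ be the number of odd pairs. Deleting one edge of each leaves a planar graph, so $X\ge m-3n+6$. This implies the first claim for $m\le4n-8$. For larger $m$, Theorem~\ref{thm:density} provides an edge in two odd pairs; delete it and use induction.

In particular, $X\ge2m-7n$ holds for all drawings, including those with $n\le2$. For the second claim, use the usual sampling argument and keep each vertex independently with probability $p=21n/(4m)$. All odd pairs are independent, so taking expectations gives $p^4X\ge2p^2m-7pn$. This is the stated bound.
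\end{proof}

\section{A 1-Odd-Planar Graph That Is Not 1-Planar}\label{sec:separation}

We start from a 1-planar drawing on a torus and transfer its crossing parities to the plane. We then show that any 1-planar drawing in the plane would have to reproduce the toroidal one. The transfer uses the classical edge-vertex moves; see~\cite{tutte}.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be a neutral drawing of a connected graph on an oriented surface. Then the graph has a plane drawing with the same odd pairs.
\end{lemma}
\begin{proof}
Take any plane drawing with the same rotation system and fix a spanning tree $S$. Pulling a thin finger of an edge $e$ around a vertex $v$ changes the crossing parity of $e$ with all other edges at $v$. It changes no other parity and no rotation.

For a tree edge $t\ne e$, do this for all vertices in one component of $S-t$. This changes the parity of $e$ with $t$, with no other tree edge, and possibly with some non-tree edges. In this way we first give all pairs of tree edges the parity they have in $\Gamma$, and then all pairs with exactly one tree edge. For two non-tree edges, the parities now agree by Lemma~\ref{lem:invariant}, applied to their fundamental cycles.
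\end{proof}

\myparagraph{The Graph}
Let $L=1001$ and $M=33L$. Consider the square grid with vertex set $\mathbb Z^2/M\mathbb Z^2$ on the torus $T=\mathbb R^2/M\mathbb Z^2$. We identify an edge with its midpoint and a square with its center, and measure distances in the maximum norm. Points of $\mathbb R^2$ also stand for their images in $T$.

Since $M$ is odd, translation by $\tau=(M/2,M/2)$ is an involution of $T$ that maps the grid to its dual. Project the grid to the torus $T'=T/\tau$. In this drawing, every edge $e$ crosses the edge $e+\tau$ once and crosses nothing else. Let
\[
R=\bigl\{(\tfrac12,0),\ (100+\tfrac12,0),\ (\tfrac12,200)\bigr\}+L\mathbb Z^2 .
\]
Remove the edges in $R$. The edges in $R+\tau$ are now uncrossed, and their distance from $R$ exceeds $300$. We \emph{reinforce} each of them by adding an uncrossed path of length two between its endpoints. Call the resulting graph $H$.

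\begin{lemma}\label{lem:Hodd}
The graph $H$ is 1-odd-planar.
\end{lemma}
\begin{proof}
Its drawing on $T'$ is 1-planar and is the projection of an embedding in $T$. The intersection number of two cycles $C,D$ on $T'$ is the sum of the intersection numbers of $C$ with $D$ and with $D+\tau$ on $T$. Since $D+\tau$ is homotopic to $D$, this sum is even. Hence Lemma~\ref{lem:transfer} applies.
\end{proof}

\myparagraph{Propagating a Crossing}
Suppose from now on that $H$ has a 1-planar drawing in the plane. Crossings refer to this drawing, while distances still refer to the grid. A crossing of grid edges $e,f$ is \emph{good} if both have distance more than $10$ from $R$ and, on $T$, from each other.

\begin{lemma}\label{lem:star}
Let $e,f$ form a good crossing and let $Z$ be a square containing $e$. Then the four edges of $Z$ are crossed by the four grid edges at one endpoint of~$f$.
\end{lemma}
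\begin{proof}
The closed curve $Z$ two-colors the vertices not on it, so that an edge with no endpoint on $Z$ is bichromatic if and only if it crosses $Z$ oddly. There are at most four such edges, and $f$ is one of them.

Every square within distance $5$ of $f$ is a cycle of $H$ that shares no vertex with $Z$. It therefore contains an even number of bichromatic edges. So the dual of $f$ lies on a cycle of at most four duals of bichromatic grid edges. Such a cycle surrounds an endpoint of $f$.
\end{proof}

The two squares containing $e$ give different endpoints of $f$, because no edge is crossed twice. The lemma also holds with $e$ and $f$ exchanged. Hence, after choosing representatives of $e$ and $f$ in $\mathbb R^2$, a good crossing determines a unique isometry $\sigma$ of $\mathbb R^2$ with the following properties:
\begin{itemize}
\item $\sigma(e)=f$;
\item for each square $Z$ containing $e$, the grid edges at the vertex $\sigma(Z)$ cross $Z$;
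\item for each endpoint $u$ of $e$, the grid edges at $u$ cross the square $\sigma(u)$.
\end{itemize}
The linear part of $\sigma$ is a signed permutation matrix, and $\sigma$ exchanges vertices and squares.

\begin{lemma}\label{lem:propagate}
Let $e,f$ form a good crossing with isometry $\sigma$, and let $x$ be a grid edge. Assume that $e,f,x,\sigma(x)$ have distance more than $12$ from $R$. Assume also that $y$ and $\sigma(y)$ have distance more than $10$ on $T$ for every point $y$ within distance $100$ of the segment from $e$ to $x$. Then $x$ and $\sigma(x)$ form a good crossing.
\end{lemma}
\begin{proof}
First consider one step from $e$ to another edge $e'$ that shares a vertex $u$ and a square $Z$ with $e$. The edge $e'$ is crossed by an edge $f'\ne f$ that is incident with $\sigma(Z)$ and lies on the square $\sigma(u)$. Hence $f'=\sigma(e')$. If this crossing is good, its isometry agrees with $\sigma$ on the three non-collinear points $e',u,Z$, and so equals $\sigma$.

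Now take the closed balls of radius $12$ around the points of $R\cup\sigma^{-1}(R)$. Points of $R$ are at least $100$ apart, so each ball meets at most one other ball. Each component of their union thus consists of at most two convex sets and has diameter at most $48$.

By going around these components, we find a curve from $e$ to $x$ that avoids all balls and stays within distance $50$ of the segment. Follow it, within distance~$1$, by steps as above. By induction, all crossings along the way are good and have the isometry $\sigma$.
\end{proof}

\begin{lemma}\label{lem:Hnot}
The graph $H$ is not 1-planar.
\end{lemma}
\begin{proof}
Call the three rows and the three columns with coordinates $300+11Li$, for $i=0,1,2$, the \emph{highways}. They and their translates by $\tau$ have distance more than $12$ from $R$. The highways form a subdivision of the nonplanar graph $C_3\mathbin{\square}C_3$. By the Hanani-Tutte theorem, the paths representing two independent edges of that graph cross. This gives a good crossing of highway edges $e,f$ at distance at least $11L$ on $T$. Let $\sigma$ be its isometry and let $A$ be the linear part of $\sigma$.

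\smallskip\noindent\textbf{Case 1:} $A$ is not the identity.
Choose reinforced edges $x_0$, $x_1=x_0+(100,0)$ and $x_2=x_0+(0,200)$ within distance $2L$ of $e$.

Suppose that each $\sigma(x_i)$ is within distance $12$ of a point $r_i\in R$. Then $r_1-r_0$ and $r_2-r_0$ are within distance $24$ of $A(100,0)$ and $A(0,200)$. So the $r_i$ belong to a single copy of the triple defining $R$. The coordinates of their differences are then multiples of $100$, which gives
\[
r_1-r_0=A(100,0)\qquad\text{and}\qquad r_2-r_0=A(0,200).
\]
Both vectors are axis-parallel. This forces $r_0$ to be the right-angle corner of the triple and $A$ to be the identity, a contradiction.

Hence some $x=x_i$ has $\sigma(x)$ at distance more than $12$ from $R$. For every $y$ within distance $2L+100$ of $e$, the distance of $y$ and $\sigma(y)$ on $T$ is at least $11L-2(2L+100)>10$. By Lemma~\ref{lem:propagate}, $x$ and $\sigma(x)$ form a good crossing.

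Let $Z$ be a square containing $\sigma(x)$. The edge $x$ crosses the closed curve $Z$ once, so the path that reinforces $x$ also crosses $Z$. But by Lemma~\ref{lem:star}, all edges of $Z$ are already crossed by grid edges. This is a contradiction.

\smallskip\noindent\textbf{Case 2:} $\sigma$ is the translation by a vector $v\in(\frac12,\frac12)+\mathbb Z^2$.
The distance of $y$ and $\sigma(y)$ on $T$ is now constant. By Lemma~\ref{lem:propagate}, an edge $x$ crosses $x+v$ whenever both have distance more than $12$ from $R$.

The balls of radius $12$ around $R$ contain less than a third of the grid edges. So we can choose $x$ such that $x$, $x+v$ and $x+2v$ all avoid them. Then $x+v$ crosses both $x$ and $x+2v$, so $2v\in M\mathbb Z^2$. As the coordinates of $v$ are not integers, $v=\tau$ on $T$.

Consequently, every highway edge $x$ crosses $x+\tau$ and no other edge. Thus each highway row crosses each highway column exactly once, and there are no other crossings among the highways. Along the row, this crossing lies midway between the vertices shared with the other two columns, and similarly along the column.

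Turn these nine crossings into vertices and suppress all vertices of degree two in the union of the highways. We obtain a simple 4-regular plane graph on 18 vertices. It is bipartite, since old and new vertices alternate along each highway. But it has $36>2\cdot18-4$ edges, contradicting Euler's formula.
\end{proof}

\begin{theorem}\label{thm:separation}
The 1-planar graphs form a proper subclass of the 1-odd-planar graphs.
\end{theorem}

\section{Conclusion}

Allowing arbitrarily many even crossings enlarges the class of 1-planar graphs, but it changes neither the maximum number of edges nor the graphs with $4n-8$ edges. We have not determined $m_k^{\mathrm{odd}}(n)$ for $k\ge2$, and our proof uses the parities of adjacent edges. Do 2-odd-planar graphs have at most $5n-10$ edges? Does the bound $4n-8$ remain true if only odd pairs of independent edges are counted?

\end{document}
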